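\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\N}{\mathbb N}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\utau}{\underline{\tau}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\jt}{\langle t\rangle}

\begin{document}

\begin{center}
{\LARGE Stability of Symmetric Sitnikov Orbits for\\[3pt] Higher Resonances and Large Eccentricities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The linearized stability of the odd and even $(m,p)$-periodic solutions of the elliptic Sitnikov problem is known when $m/(2p)$ is an integer and the eccentricity $e$ is small. We go beyond both restrictions. First, the odd $(2np,p)$-periodic solutions are shown to be hyperbolic for every $e\in(0,1)$. Second, if $m/(2p)=n/k$ in lowest terms, the traces of the Poincar\'e matrices differ from $2$ by $\pm Ce^k+O(e^{k+1})$. We prove that $(-1)^{k-1}C>0$ for all $k$ whenever $p/m$ is below an absolute constant. We also find the sign of $C$ for all frequencies with $k\le2$, and the rule just stated turns out to be false for $m=p$. In all these cases the elliptic solutions are stable in the sense of Lyapunov.
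\end{abstract}

\section{Introduction}

In the Sitnikov problem, two equal masses revolve on Keplerian ellipses of eccentricity $e\in[0,1)$, and a massless particle moves along the axis through their barycenter perpendicular to their plane. Its height obeys
\begin{equation}\label{se}
\ddot x+F(x,t,e)=0,\qquad F=\frac{x}{(x^2+r^2)^{3/2}},\qquad r=\frac{1-e\cos u}2,\qquad u-e\sin u=t .
\end{equation}
Let $m,p\in\N$ and $\vr:=p/m<\sqrt8$. For $e=0$ there is exactly one orbit of minimal period $2m\pi/p$. For small $e$ it gives rise to an odd solution $\phi_{m,p}(t,e)$ and an even solution $\vp_{m,p}(t,e)$, both $2m\pi$-periodic with $2p$ zeros per period. Let $\tau_{m,p}(e)$ and $\utau_{m,p}(e)$ be the traces of their $2m\pi$-periodic Poincar\'e matrices. Both equal $2$ at $e=0$. Throughout we write
\[
\frac m{2p}=\frac nk,\qquad n,k\in\N,\quad \gcd(n,k)=1,
\]
and call $k$ the order of the resonance. Earlier work on these solutions falls into three groups.

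$\bullet$ {\bf Existence and continuation:} The circular problem is analyzed in \cite{BLO}, and the even families are continued globally in \cite{LO}. Ortega \cite{O} proved that the odd family with $p=1$ is uniquely defined for all $e\in[0,1)$.

$\bullet$ {\bf Resonances of order one:} Formulas for $\utau'_{m,p}(0)$ and $\tau'_{m,p}(0)$ were found in \cite{ZCC} and \cite{CCHZ}; see also \cite{GNRR}. Cen, Cheng, Huang and Zhang \cite{CCHZ} deduced that, for small $e>0$, $\phi_{2p,p}$ is hyperbolic and $\vp_{2p,p}$ is elliptic. They conjectured that $\tau'_{2np,p}(0)>0$ for all $n$, which was proved by Cen, Liu and Zhang \cite{CLZ}. This settles the linearized stability for $k=1$ and small $e$.

$\bullet$ {\bf Resonances of higher order:} For $k\ge2$ both derivatives vanish \cite{CCHZ}, so these criteria give no information. Gal\'an, N\'u\~nez and Rivera \cite{GNR} gave a second-order criterion and applied it, with the help of numerical computations, to even solutions with $m=1,3$.

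Our first result removes the smallness of $e$ from the known instability theorems.

\begin{theorem}\label{A}
Let $n,p\in\N$. For every $e\in(0,1)$ the odd solution $\phi_{2np,p}(t,e)$ is hyperbolic, and hence Lyapunov unstable. If $n$ is even, the same holds for $\vp_{2np,p}(t,e)$.
\end{theorem}

Our second result treats resonances of every order, and also nonlinear stability.

\begin{theorem}\label{B}
For each $(m,p)$ with $\vr<\sqrt8$ there is a real number $C=C_{m,p}$ such that
\begin{equation}\label{exp}
\tau_{m,p}(e)=2+Ce^k+O(e^{k+1}),\qquad \utau_{m,p}(e)=2+(-1)^nCe^k+O(e^{k+1}).
\end{equation}
For small $e>0$, the corresponding solution is hyperbolic if the coefficient of $e^k$ is positive. It is elliptic and Lyapunov stable if that coefficient is negative. Moreover:

{\rm(i)} There is an absolute constant $\vr_*>0$ such that $(-1)^{k-1}C>0$ whenever $\vr\le\vr_*$.

{\rm(ii)} The inequality $(-1)^{k-1}C>0$ also holds if $k=1$, and if $k=2$ and $n\ge3$.

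{\rm(iii)} It fails if $k=2$ and $n=1$, that is, if $m=p$. In this case $C>0$.
\end{theorem}

Thus, in cases (i) and (ii) and for small $e>0$, we have the following classification.
\begin{center}
\begin{tabular}{l|ll}
 & odd solution & even solution\\ \hline
$k$ odd, $n$ even & hyperbolic & hyperbolic\\
$k$ odd, $n$ odd & hyperbolic & Lyapunov stable\\
$k$ even & Lyapunov stable & hyperbolic
\end{tabular}
\end{center}
The essential feature of (i) is that $\vr_*$ does not depend on $k$, so every rational number in an interval is covered. By (iii), that interval cannot be all of $(0,\sqrt8)$. Parts (ii) and (iii) classify all the families with $p=1$. The inequality for $k=1$ is the theorem of \cite{CCHZ,CLZ}, which we recover along the way. The arXiv version of \cite{GNR} reports that all even families with $m=1,3$ are elliptic. Theorem \ref{B} confirms this for $(m,p)=(1,1)$, but shows that $\vp_{3,1}$ is hyperbolic. We do not compute $\vr_*$, and the sign of $C$ for $k\ge3$, $\vr>\vr_*$ remains open.

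Several of the tools are classical. We use the return map to $x=0$, as in Moser \cite{M}. The order $e^k$ in \eqref{exp} is the phenomenon described by Arnold \cite{Ar} for problems of Mathieu type, and our reduction is a higher-order Melnikov method (cf.\ \cite{CG}). For long periods the return map resembles the Kepler map of \cite{Pe}, and locally the standard map. The coefficient $C$ is then governed by a perturbation of the semistandard map, whose Lindstedt coefficients are known to have one sign \cite{GP,Da}. The main difficulty is to show that this sign survives the perturbation at all orders, despite small divisors. This is the purpose of Lemma \ref{comb}.

In \S\ref{s2} we collect estimates for the circular problem. In \S\ref{s3} we prove a stability criterion for arbitrary frequencies. In \S\ref{s4} we prove Theorem \ref{A} and determine the sign of $C$.

\section{The Circular Problem and Its Linearization}\label{s2}

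\subsection{The period function}
Put $R(x)=\sqrt{x^2+1/4}$, $G=R^{-3}$ and $f(x)=xG(x)$. The solutions of $\ddot x+f(x)=0$ with energy $h=\dot x^2/2-1/R\in(-2,0)$ are periodic. Let $\delta=|h|/2$. The substitution $|h|R=y=\delta+(1-\delta)\sin^2\vartheta$ gives their period as
\[
T(h)=4\sqrt2\,|h|^{-3/2}\Theta(\delta),\qquad \Theta(\delta)=\int_0^{\pi/2}\kappa(y,\delta)\dd\vartheta,\qquad \kappa=\frac{y^{3/2}}{(y+\delta)^{1/2}} .
\]
With $s=y/(y+\delta)\in[\frac12,\frac1{1+\delta}]$ we have $\kappa_y=(3s^{1/2}-s^{3/2})/2\in[0.88,1]$ and $\kappa_\delta=-s^{3/2}/2$. Also $\Theta'=\int_0^{\pi/2}(\kappa_y\cos^2\vartheta+\kappa_\delta)\dd\vartheta$, and $\Theta\ge\pi/4$ because $\kappa\ge y-\delta/2$. Hence
\begin{equation}\label{Tp}
T'(h)=\frac T{|h|}\Big(\frac32-\frac{\delta\Theta'}{\Theta}\Big),\qquad -1\le\frac{\Theta'}{\Theta}\le1-2^{-3/2}<0.65 .
\end{equation}
In particular $T'>0$, as was shown in \cite{BLO}.

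\begin{lemma}\label{num}
If $T(h)=2\pi$, then $0.85<|h|<0.88$ and $T'<11.1$. If $T(h)\ge6\pi$, then $|h|<0.4$ and $T'>3.4\,T$.
\end{lemma}

\begin{proof}
Since $\kappa$ is convex in $y$, we have $\frac\pi2\kappa(\frac{1+\delta}2,\delta)\le\Theta\le\frac\pi4(\kappa(\delta,\delta)+\kappa(1,\delta))$. This gives $T(-0.88)<6.16$, $T(-0.85)>6.39$ and $T(-0.4)<18.6$, and so the bounds on $h$. If $\delta>0.425$, then $s^{3/2}<0.59$ and thus $\Theta'>0$. The bounds on $T'$ now follow from \eqref{Tp}.
\end{proof}

\subsection{The linearized equation}
Let $\phi(t)$ be the circular solution with $\phi(0)=0$ and $\dot\phi(0)=\eta=\sqrt{4+2h}$. Put
\[
\alpha=T/2,\quad \ell=T/4,\quad \xi=\phi(\ell),\quad \nu=f(\xi),\quad \beta=2/T',\quad \psi=\partial\phi/\partial h,\quad Ly=\ddot y+f'(\phi)y .
\]
Then $L\dot\phi=L\psi=0$, $\psi(0)=0$ and $\dot\phi\dot\psi-\ddot\phi\psi=1$. Differentiating $\dot\phi(\ell)=0$ and $\phi(\alpha)=0$ in $h$ gives the last two of the identities
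\begin{equation}\label{psi}
\psi=\dot\phi\int_0^t\dot\phi^{-2}\ \text{ on }[0,\ell),\qquad \psi(\ell)=\frac1\nu,\qquad \dot\psi(\ell)=\frac\nu{2\beta},\qquad \psi(\alpha)=\frac\eta\beta .
\end{equation}
Since $(\dot\psi\phi-\psi\dot\phi)\dot{}=(G(\phi)-f'(\phi))\phi\psi>0$ on $(0,\ell]$, we have $\dot\psi>0$ on $[0,\ell]$.

We shall use the following Sturm inequality, valid for every $e\in[0,1)$. If $x$ solves \eqref{se} with $x(0)=0$ and $\dot x>0$ on $[0,t_0)$, then
\begin{equation}\label{sturm}
\max_{[0,t_0]}\,(x^2+r^2)^{3/2}\ge(2t_0/\pi)^2 .
\end{equation}
To see this, multiply \eqref{se} by $\sin(\pi t/2t_0)$ and integrate over $[0,t_0]$.

\begin{lemma}\label{bounds}
Let $\jt=1+t$. Uniformly for large $\alpha$ and $0\le t\le\ell$,
\[
R(\phi)\asymp\jt^{2/3},\qquad \dot\phi\lesssim\jt^{-1/3},\qquad \psi\lesssim\jt^{4/3},\qquad \nu\asymp\alpha^{-4/3},\qquad\beta\asymp\alpha^{-5/3}.
\]
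\end{lemma}

\begin{proof}
The first two estimates follow from $\dot\phi^2\le2/R$ and \eqref{sturm}. The last two then follow from $|h|=1/R(\xi)$ and \eqref{Tp}. For $1\le t\le\ell/2$ we have $\dot\phi(t)\ge\int_t^{2t}f(\phi)\gtrsim t^{-1/3}$. So \eqref{psi} and the Wronskian give $\psi\lesssim\jt^{4/3}$ and $\dot\psi\lesssim\jt^{1/3}$ on $[0,\ell/2]$. On $[\ell/2,\ell]$ we have $|f'(\phi)|\lesssim\ell^{-2}$, and Gronwall's inequality applies.
\end{proof}

\section{A Stability Criterion for Arbitrary Frequencies}\label{s3}

We shall use the criterion with two different time variables, so we consider the class of equations
\begin{equation}\label{gen}
\ddot x=U_x(x,e\ee^{\ii t},e\ee^{-\ii t}).
\end{equation}
Here $U(x,z,w)$ is real analytic near $\mathbb R\times\{(0,0)\}$, even in $x$, symmetric in $(z,w)$, and $U(x,0,0)=1/R(x)$. Consequently
\[
U(x,e\ee^{\ii t},e\ee^{-\ii t})=1/R(x)+eV_1(x)\cos t+e^2\big(V_0(x)+V_2(x)\cos2t\big)+O(e^3).
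\]
Eq.\ \eqref{se} belongs to this class, with $U=(x^2+r^2)^{-1/2}$. Indeed, with $z=e\ee^{\ii t}$, $w=e\ee^{-\ii t}$ and $j=\ii(u-t)$, Kepler's equation reads $2j=z\ee^j-w\ee^{-j}$, and $r=\frac12-\frac14(z\ee^j+w\ee^{-j})$. From $4r^2=1-2e\cos t+\frac{e^2}2(3-\cos2t)+O(e^3)$ we get
\begin{equation}\label{V}
V_1=\tfrac14R^{-3},\qquad V_2=\tfrac1{16}R^{-3}+\tfrac3{64}R^{-5}.
\end{equation}

Fix $h$ with $\alpha=m\pi/p=2\pi n/k$. Then $\lambda=\ee^{\ii\alpha}$ is a primitive $k$-th root of unity. Since $T'\neq0$, the odd and even families of \eqref{gen} are given by the implicit function theorem, as in \cite[\S3]{CCHZ}. They are locally unique and analytic in $e$.

\subsection{Reduction to the zeros}
For $(\sigma,z,w)$ near $0\in\mathbb C^3$, consider the initial value problem
\begin{equation}\label{ivp}
\ddot x=U_x(x,z\ee^{\ii t},w\ee^{-\ii t}),\qquad x(0)=0,\qquad \dot x(0)=\sqrt{2E+2U(0,z,w)} .
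\end{equation}
Since $\psi(\alpha)\ne0$, the equation $x(\alpha+\sigma)=0$ defines a holomorphic germ $E=\cE(\sigma,z,w)$, and $\cE(\sigma,0,0)=h+\beta\sigma+O(\sigma^2)$.

By an arc we mean a solution of \eqref{gen}, close to a translate of $\pm\phi$, between two consecutive zeros $t$ and $t'=t+\alpha+\sigma$. The energy $\dot x^2/2-U$ of an arc is $\cE(\sigma,e\ee^{\ii t},e\ee^{-\ii t})$ at its start. By time reversal, it is $\cE(\sigma,e\ee^{-\ii t'},e\ee^{\ii t'})$ at its end. Consecutive arcs of opposite signs form a solution exactly when these energies match.

\begin{lemma}\label{LS}
There are holomorphic germs $\chi(z,w)$ and $N(z,w)$, vanishing at $0$, such that
\begin{equation}\label{red}
\cE(\chi^+-\chi,\,z\ee^{\ii\chi},\,w\ee^{-\ii\chi})-\cE(\chi-\chi^-,\,w\ee^{-\ii\chi},\,z\ee^{\ii\chi})=N,
\end{equation}
where $\chi^\pm(z,w)=\chi(\lambda^{\pm1}z,\lambda^{\mp1}w)$. Both germs are antisymmetric in $(z,w)$ and have purely imaginary coefficients. Moreover $N(\lambda z,\lambda^{-1}w)=N(z,w)$, and for some real $c$,
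\[
N=\frac c{2\ii}(z^k-w^k)+\text{terms of degree at least }k+1 .
\]
\end{lemma}

\begin{proof}
Consider the following system for $N$ and $(\chi_j)_{j\in\mathbb Z/k}$, subject to $\sum\chi_j=0$:
\[
\cE(\chi_{j+1}-\chi_j,z_j,w_j)-\cE(\chi_j-\chi_{j-1},w_j,z_j)=N,\qquad z_j=\lambda^jz\ee^{\ii\chi_j},\quad w_j=\lambda^{-j}w\ee^{-\ii\chi_j}.
\]
Its linearization at $0$ is $\beta(\chi_{j+1}-2\chi_j+\chi_{j-1})-N$, which is invertible. So there is a unique small holomorphic solution, and it is real when $w=\bar z$. The system is invariant under
\[
(z,w,\chi_j,N)\mapsto(\lambda z,\lambda^{-1}w,\chi_{j+1},N)\qquad\text{and}\qquad(z,w,\chi_j,N)\mapsto(w,z,-\chi_{-j},-N).
\]
Uniqueness gives the stated symmetries for $\chi=\chi_0$. Reality and antisymmetry force the coefficients to be imaginary. Finally, $N$ contains only monomials $z^aw^b$ with $a\equiv b\pmod k$ and $a\ne b$.
\end{proof}

For real $\theta$, write $\chi(\theta)$ and $N(\theta)$ for the values at $(z,w)=(e\ee^{\ii\theta},e\ee^{-\ii\theta})$, and put $t(\theta)=\theta+\chi(\theta)$. The arcs with zeros $t(\theta+j\alpha)$, $j\in\mathbb Z$, form a broken orbit whose energy jumps at every zero by
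\[
N(\theta)=ce^k\sin k\theta+O(e^{k+1}).
\]
Since $N$ is odd and $\alpha$-periodic, $N(0)=N(\alpha/2)=0$. As $\chi$ is odd, $\theta=0$ gives the odd solution and $\theta=\alpha/2$ gives the even solution.

\subsection{The criterion}

\begin{theorem}\label{crit}
For Eq.\ \eqref{gen}, the expansions \eqref{exp} hold with $C=-2kp^2T'(h)\,c$. For small $e>0$, a solution whose coefficient in \eqref{exp} is positive is hyperbolic. One whose coefficient is negative is elliptic and Lyapunov stable.
\end{theorem}

\begin{proof}
Let $\cP:(t,E)\mapsto(t',E')$ send the time and energy at a zero to those at the next zero. This map is analytic and preserves ${\rm d}t\wedge{\rm d}E$. Let $\Gamma(\theta)$ be the initial energy of the arc from $t(\theta)$ to $t(\theta+\alpha)$. Introduce symplectic coordinates $(\theta,I)$ by
\[
t=\theta+\chi(\theta),\qquad E=\Gamma(\theta)+I/(1+\chi'(\theta)).
\]
Then $\cP(\theta,0)=\big(\theta+\alpha,\,-(1+\chi'(\theta+\alpha))N(\theta)\big)$. Area preservation therefore gives $\partial I'/\partial I=1+O(e^k)$ on $I=0$. For $e=0$ we have $\cP(\theta,I)=(\theta+T(h+I)/2,I)$. Hence
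\begin{align*}
\theta'&=\theta+\alpha+I/\beta+O(e|I|+|I|^2),\\
I'&=I-ce^k\sin k\theta+O(e^{k+1}+e^k|I|+e|I|^2).
\end{align*}
Put $\mu=e^{k/2}$ and $I=\mu y$. The pendulum field $X=(y/\beta,-c\sin k\theta)$ is $\alpha$-periodic in $\theta$. So, modulo the translation by $2m\pi$,
\begin{equation}\label{near}
\cP^{2p}={\rm id}+2p\mu\big(X+O(\sqrt e)\big).
\end{equation}
This holds on a fixed complex neighborhood of $y=0$, and so also for derivatives.

The two solutions correspond to the fixed points $(0,0)$ and $(\alpha/2,0)$. Their Poincar\'e matrices are conjugate to $M=D\cP^{2p}$, because both are linearized return maps of one closed orbit in the extended phase space. Since $\det M=1$,
\[
{\rm tr}\,M-2=-\det(M-{\rm Id})=-4p^2e^k\big(ck\beta^{-1}\cos k\theta+O(\sqrt e)\big).
\]
The traces are analytic in $e$, and $\cos(k\alpha/2)=(-1)^n$. This proves \eqref{exp} and the statements on linearized stability.

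Suppose the coefficient is negative, so that the fixed point is a center of $X$. Take the logarithm in the Lie group of area-preserving $3$-jets. By \eqref{near}, the $3$-jet of $\cP^{2p}$ at the fixed point is that of the time-$2p\mu$ map of a Hamiltonian $H_e$. As $e\to0$, the $4$-jet of $H_e$ tends to that of $y^2/(2\beta)-(c/k)\cos k\theta$. The first Birkhoff coefficient of the pendulum is nonzero, and this coefficient depends continuously on the $4$-jet. The first Birkhoff coefficient of $\cP^{2p}$ is $2p\mu$ times that of $H_e$, so it is nonzero for small $e>0$. The multipliers are nonreal and close to $1$, so they are not roots of unity of order at most $4$. By Moser's theorem \cite[\S34]{SM} the fixed point is stable. Thus the zeros of nearby solutions, and their energies there, stay close to those of the periodic solution for all time. This is Lyapunov stability.
\end{proof}

\subsection{Formulas for orders one and two}

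\begin{lemma}\label{form}
If $k=1$, then $c=-2\int_0^\ell V_1(\phi)\cos t\dd t$. If $k=2$, put
\[
a=V_1'(\phi)\cos t,\qquad b=V_1'(\phi)\sin t,\qquad \cA(t)=\int_t^\ell a\dot\phi,\qquad\cB(t)=\int_t^\ell b\dot\phi .
\]
Then $c=J_a+J_b-4\int_0^\ell V_2(\phi)\cos2t\dd t$, where
\[
J_a=\int_0^\ell\frac{\cA^2}{\dot\phi^2}\dd t,\qquad J_b=\frac{T'}4\cB(0)^2+\int_0^\ell\frac{\cB\,(2\cB(0)-\cB)}{\dot\phi^2}\dd t .
\]
\end{lemma}

\begin{proof}
Along an arc the energy has derivative $-\partial_tU$, and its total change over $k$ arcs and $k$ jumps is zero. Hence $kN(\theta)=\int\partial_tU\dd t$, taken along the broken orbit over an interval of length $k\alpha$. For $k=1$ this gives $N=-e\int_0^\alpha V_1(\phi)\sin(t+\theta)\dd t+O(e^2)$, and the formula follows because $V_1(\phi)$ is even and $\alpha$-periodic.

Let $k=2$, so that $\alpha=n\pi$ with $n$ odd. The jumps are $O(e^2)$, so the broken orbit satisfies $x(t+\theta)=\phi(t)+ey(t)+O(e^2)$, where $y$ is a $2\alpha$-periodic solution of $Ly=a\cos\theta-b\sin\theta$. The functions $a$ and $b$ are $\alpha$-periodic, $a$ is odd and $b$ is even. The multipliers of $L$ over $\alpha$ equal $-1$. So there are unique $\alpha$-periodic solutions of $Ly_a=a$ and $Ly_b=b$, which are odd and even respectively. Then $y-y_a\cos\theta+y_b\sin\theta$ is a multiple of the anti-periodic function $\dot\phi$. By these symmetries,
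\begin{align*}
2N&=-e^2\int_0^{2\alpha}\big[(b\cos\theta+a\sin\theta)y+2V_2(\phi)\sin(2t+2\theta)\big]\dd t+O(e^3)\\
&=-2e^2\sin2\theta\int_0^\ell\big[ay_a-by_b+4V_2(\phi)\cos2t\big]\dd t+O(e^3).
\end{align*}
On $[0,\ell]$, $y_a$ satisfies Dirichlet conditions and $y_b$ satisfies Neumann conditions. Using \eqref{psi} and $\cA,\cB=O((\ell-t)^2)$, one checks that
\[
y_a=-\dot\phi\int_0^t\frac{\cA}{\dot\phi^2},\qquad y_b=\cB(0)\Big(\psi+\frac{\dot\phi}{2\beta}\Big)+\dot\phi\int_t^\ell\frac{\cB}{\dot\phi^2}.
\]
Integration by parts gives
\begin{equation}\label{bpsi}
\int_0^\ell b\psi\dd t=\int_0^\ell\frac{\cB}{\dot\phi^2}\dd t ,
\end{equation}
and then $\int_0^\ell ay_a=-J_a$ and $\int_0^\ell by_b=J_b$.
\end{proof}

\section{Stability Results for the Sitnikov Equation}\label{s4}

\subsection{Hyperbolicity for all eccentricities}

\begin{lemma}\label{pos}
Let $e\in[0,1)$ and $n\in\N\cup\{\infty\}$. Let $x$ solve \eqref{se} with $x(0)=0$ and $\dot x>0$ on $[0,n\pi)$. Then
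\[
\int_0^{n\pi}Q(t)\sin u\dd t>0,\qquad\text{where } Q=\frac{x\dot x}{(x^2+r^2)^{5/2}} .
\]
\end{lemma}

\begin{proof}
The case $n=1$ is clear, so let $n\ge2$. Write $Q=\dot x\,\Phi(x,r)$. Then $\Phi\le x^{-4}$, which gives absolute convergence, and $\Phi$ is decreasing in $x$ for $x\ge1/2>r/2$. The function $x$ is concave. By \eqref{sturm} and $r<1$, the number $M=x(2\pi)$ satisfies $(M^2+1)^{3/2}\ge16$, so $M>2.3$.

On each interval $[2j\pi,(2j+2)\pi]\subset[0,n\pi]$, pair a point $t$ of the first half with $t^*=(4j+2)\pi-t$. Then
\[
r(t^*)=r(t),\qquad \sin u(t^*)=-\sin u(t)\le0,\qquad \dot x(t^*)\le\dot x(t).
\]
Hence $Q(t)\ge Q(t^*)$ whenever $x(t)\ge1/2$. This covers all $j\ge1$. If $n$ is odd, the remaining interval has $\sin u\ge0$.

Now let $j=0$ and $x(t)\le1/2$. By concavity, $x(t^*)\ge M-Mt/(2\pi)\ge M-x(t)>1.8$, so $Q(t^*)\le\dot x(t)/10$. If $x(t)\ge1/5$, then $\Phi\ge\frac15(5/4)^{-5/2}>\frac1{10}$, and again $Q(t)\ge Q(t^*)$.

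It remains to consider $[0,t_1]$, where $x(t_1)=1/5$. We have $t_1\le2\pi/(5M)<\pi/2-1$. So on this interval $u<\pi/2$, $r\le1/2$ and $\Phi\ge2x$. Since $\sin u$ is increasing there,
\[
\int_0^{t_1}(Q(t)-Q(t^*))\sin u\dd t\ge\int_0^{1/5}\Big(2x-\frac1{10}\Big)\sin u\dd x\ge\sin u\big|_{x=1/20}\int_0^{1/5}\Big(2x-\frac1{10}\Big)\dd x>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \cite[Theorem 1]{O}, for each $m$ and $e\in[0,1)$ there is a unique odd $2m\pi$-periodic solution that is positive on $(0,m\pi)$, and these solutions form the family $\phi_{m,1}$. Let $x=\phi_{2n,1}(\cdot,e)=\phi_{2np,p}(\cdot,e)$ and $\ell=n\pi$. By uniqueness $x(2\ell-t)=x(t)$. By concavity $\dot x>0$ on $[0,\ell)$.

The potential $q=F_x(x(t),t,e)$ is even and $2\ell$-periodic. Let $\psi_1,\psi_2$ be the solutions of $\ddot y+qy=0$ with initial data $(1,0)$ and $(0,1)$. The trace over the period $2\ell$ equals $4\psi_1(\ell)\dot\psi_2(\ell)-2$; see \cite[Chapter 1]{MW}. We show that it is less than $-2$.

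As long as $\psi_2>0$, we have $(\dot\psi_2x-\psi_2\dot x)\dot{}=(F/x-q)x\psi_2>0$. Hence $\psi_2/x$ increases, $\psi_2>0$ on $(0,\ell]$, and $\dot\psi_2(\ell)>0$.

Next, $y=\dot x$ satisfies $\dot y(0)=y(\ell)=0$. Since $r\dot r=\frac e4\sin u$, it also satisfies $\ddot y+qy=-F_t=\frac{3e}4x(x^2+r^2)^{-5/2}\sin u$. By Lemma \ref{pos},
\[
\int_0^\ell(\dot y^2-qy^2)\dd t=-\frac{3e}4\int_0^\ell Q\sin u\dd t<0 .
\]
So the first eigenvalue of $-\ddot y-qy$ with $\dot y(0)=y(\ell)=0$ is negative, and $\psi_1$ has a zero in $(0,\ell)$. As $\psi_1/\psi_2$ is strictly decreasing on $(0,\ell]$, we get $\psi_1(\ell)<0$. This proves hyperbolicity.

If $n$ is even, then $x(t+n\pi)$ is an even solution of \eqref{se}, and it is the continuation of $\vp_{2np,p}$.
\end{proof}

\subsection{Resonances of order one and two}
Here we prove parts (ii) and (iii) of Theorem \ref{B}. Recall that $C$ and $c$ have opposite signs.

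\medskip\noindent{\bf The case $k=1$.} By Lemma \ref{form}, \eqref{V} and integration by parts, $c=-\frac32\int_0^{n\pi}Q\sin t\dd t$, where $Q$ is formed with $x=\phi$ and $e=0$. So $c<0$ by Lemma \ref{pos}.

\medskip
For $k=2$ we have $T=2n\pi$ and $\ell=n\pi/2$. We use $x=\phi(t)$ as a variable of integration on $[0,\ell]$. Put $x_0=\sqrt3/2$, so that $R(x_0)=1$, and
\begin{equation}\label{P}
P=\dot\phi\sin t-\phi\cos t=\sin^2t\,\Big(\frac\phi{\sin t}\Big)\dot{\vphantom{\Big|}},\qquad \dot P=(1-G(\phi))\,\phi\sin t .
\end{equation}

\medskip\noindent{\bf The case $k=2$, $n\ge3$.} We show that $c>0$. By Lemma \ref{num}, $\dot\phi^2>2(1/R-0.4)$. So $\dot\phi$ exceeds $0.99$, $0.68$, $0.41$ for $x\le1$, $x\le\frac32$, $x\le2$, respectively. Hence $\phi$ reaches $\frac32$ before $t=1.75$, and $\phi(\pi)>2$. For $x\le x_0$, \eqref{P} gives $P\le0$, so $\sin t\ge x/\eta\ge x/2$. It follows that $\sin t\ge\sqrt3/4$ for $x_0\le x\le\frac32$.

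Let $B(t)=-\cB(t)=-\frac14\int_t^\ell G'(\phi)\dot\phi\sin s\dd s$. Since $-\int_0^xxG'\dd x=4x^3/R^3$,
\[
4B(0)\ge2x_0^3+\tfrac{\sqrt3}4\big(1-G(\tfrac32)\big)-G(2)>1.5 .
\]
For $t\ge\pi$ we have $R^2>4.25$, and
\[
|B|\le\tfrac14(R^{-3}-|h|^3)\le\min\{0.03,\ \tfrac38\dot\phi^2/R^2\}\le\min\{0.03,\ 0.09\,\dot\phi^2\}.
\]
Both $B$ and $\dot\phi$ decrease on $[0,\pi]$. So $-\min\{0.03,\,0.09\dot\phi^2\}\le B\le B(0)$ on all of $[0,\ell]$. Using $T'>3.4\,T$ and $B(0)>3/8$, we obtain
\[
J_b\ge n\pi\big[1.7B(0)^2-0.045\,(2B(0)+0.03)\big]>0.64\,n\ge1.92 .
\]

On the other hand, let $Z=1+4\phi^2$. The function $4V_2(\phi)=2Z^{-3/2}+6Z^{-5/2}$ is decreasing in $t$ and is at most $Z^{-1}+4Z^{-2}+3Z^{-3}$. Since $\ddot\phi+8\phi\ge0$ and $\eta^2>3.2$, we have $Z\ge1+1.6\sin^2(\sqrt8t)$ for $t\le\frac12$. Integrating by parts and using $\frac12\sin2t\le\min\{t,\frac12\}$, we get
\[
4\int_0^\ell V_2(\phi)\cos2t\dd t\le4\int_0^{1/2}V_2(\phi)\dd t\le\frac{I_1+4I_2+3I_3}{\sqrt8}<1.85 .
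\]
Here $I_j=\int_0^{\pi/2}(1+1.6\sin^2s)^{-j}\dd s$ are elementary integrals, with $I_1<0.975$, $I_2<0.675$ and $I_3<0.514$. As $J_a\ge0$, Lemma \ref{form} gives $c>0$.

\medskip\noindent{\bf The case $k=2$, $n=1$.} We show that $c<0$. As in \cite{W}, take the true anomaly as time and $x/(2r)$ as unknown. Calling them $t$ and $x$ again, Eq.\ \eqref{se} becomes
\[
\ddot x+x+\frac{g(x)}{1+e\cos t}=0,\qquad g=f-x=W',\qquad W=-\frac1R-\frac{x^2}2 .
\]
This has the form \eqref{gen}, with $V_1=W$ and $V_2=-W/2$. The change of variables preserves parity and traces, and hence $c$. Thus
\[
c=J_a+J_b-J_0,\qquad J_0=\int_0^\xi g\sin2t\dd x .
\]
By Lemma \ref{num}, $\xi^2=h^{-2}-\frac14>1.041$ and $\eta^2<2.3$. The function $g$ is positive on $(0,x_0)$ and negative afterwards. Direct integration gives
\begin{gather*}
\int_0^{x_0}xg\dd x=\log(2+\sqrt3)-\tfrac{5\sqrt3}8=0.2344\ldots,\qquad \int_0^{1.02}xg\dd x<0.21,\\
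\int_0^{x_0}x^3g\dd x=\tfrac{51\sqrt3}{160}-\tfrac38\log(2+\sqrt3)=0.0582\ldots,\qquad \int_{x_0}^\xi|g|\dd x=|h|+\frac1{2h^2}-\frac32<0.0421 .
\end{gather*}
By \eqref{P}, $\dot P=-g(\phi)\sin t=-b$. Also $P(0)=P(\ell)=0$, since $\ell=\pi/2$. Hence $P<0$ on $(0,\ell)$, and $(\sin t)/x$ increases from $1/\eta$ to $1/\xi$.

\emph{Estimate of $J_0$.} For $x\le x_0$ we have $\cos t\ge\sqrt{1-x^2/1.04}\ge1-\frac23x^2$. So
\[
J_0\ge\frac2\eta\int_0^{x_0}x\Big(1-\frac23x^2\Big)g\dd x-0.0421>0.214 .
\]

\emph{Estimate of $J_b$.} We have $\cB(0)=\int_0^\ell P\ddot\phi>0$ and $\int_0^\ell b\psi=\int_0^\ell P\dot\psi<0$. By \eqref{bpsi}, $J_b\le T'\cB(0)^2/4$. Since $(\sin t)/x$ increases and $g$ changes sign once,
\[
\cB(0)=\int_0^\xi g\sin t\dd x\le\frac1\xi\int_0^\xi xg\dd x<\frac{0.21}{1.02}<0.206 .
\]
Hence $J_b<0.118$.

\emph{Estimate of $J_a$.} Here $\cA=\int_x^\xi g\cos t\dd x$ and $\dot\phi^2=2\int_x^\xi f\dd x$. On $[x_0,\xi]$ we have $|g|=(R^3-1)f\le0.63f$. So $-\cA\le\min\{0.0421,\,0.315\dot\phi^2\}$, and the set where $\cA<0$ contributes less than $0.0421\cdot0.315\cdot\pi/2<0.021$ to $J_a$.

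Where $\cA>0$, we have $x<x_0$ and $\cA\le\Omega(x):=\int_x^{x_0}g$. For $R\le1$,
\[
(1-R^3)^2\le3R(1-R^3)(1/R-1)\le1.42\,(1/R-1)\le0.71\,\dot\phi^2 .
\]
Therefore $\Omega\le0.843\int_x^\xi f\dot\phi\dd x=0.281\dot\phi^3$. This set contributes at most
\[
\int_0^{x_0}\frac{\Omega^2}{\dot\phi^3}\dd x\le0.281\int_0^{x_0}\Omega\dd x=0.281\int_0^{x_0}xg\dd x<0.066 .
\]

Altogether $c<0.021+0.066+0.118-0.214<0$. \qed

\subsection{The return map for long periods}
We return to Eq.\ \eqref{se} in its original variables. Let $\phi_\infty$ be the circular solution with $h=0$ and $\phi_\infty(0)=0<\dot\phi_\infty(0)$. Put
\[
\gamma=-\frac\ii8\int_0^\infty G(\phi_\infty)\ee^{\ii t}\dd t,\qquad A=-8\,{\rm Im}\,\gamma=\int_0^\infty G(\phi_\infty)\cos t\dd t .
\]
Integration by parts and Lemma \ref{pos} with $n=\infty$ show that $A>0$.

\begin{lemma}\label{limit}
Define the germ $\cR$ by
\[
\cE(\sigma,\beta\zeta,\beta\omega)=h+\beta\big(\sigma-\gamma\zeta-\bar\gamma\omega+\cR(\sigma,\zeta,\omega)\big).
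\]
Given any polydisc centered at $0\in\mathbb C^3$, the germ $\cR$ extends holomorphically to it for large $\alpha$, and tends to $0$ uniformly on it as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
Consider \eqref{ivp} with $E=h+\beta\varepsilon$, $z=\beta\zeta$ and $w=\beta\omega$, where $(\varepsilon,\zeta,\omega,\sigma)$ lies in a bounded subset of $\mathbb C^4$. All estimates are uniform on that set, and we use Lemma \ref{bounds} throughout.

\emph{Step 1: the interval $[0,\ell]$.} Put $y=x-\phi$. Suppose that $|y|\le C_0\beta\jt^{4/3}$ up to some time. Then $|y|/R(\phi)=O(1/\alpha)$, and Taylor's formula gives
\[
Ly=S:=\tfrac18(z\ee^{\ii t}+w\ee^{-\ii t})G'(\phi)+O\big(|y|^2R^{-4}+\beta|y|R^{-5}+\beta^2R^{-4}\big).
\]
The first term is $O(\beta\jt^{-8/3})$, independently of $C_0$. The remainder is $O(\beta^2)$. Write $y=c_1\dot\phi+c_2\psi$ and $\dot y=c_1\ddot\phi+c_2\dot\psi$. Then
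\[
\dot c_1=-\psi S,\qquad \dot c_2=\dot\phi S,\qquad c_1(0)=0,\qquad c_2(0)=\eta\dot y(0)=\beta\varepsilon+z+w+O(\beta^2).
\]
Hence $|c_1|\le C_1\beta+O(\beta^2\jt^{7/3})$ and $|c_2|\le C_1\beta+O(\beta^2\jt^{2/3})$, with $C_1$ independent of $C_0$. Since $\beta\jt^{2/3}=O(1/\alpha)$, we obtain $|y|\le(C_2+O(1/\alpha))\beta\jt^{4/3}$, with $C_2$ independent of $C_0$. Taking $C_0=2C_2$, the bound persists on all of $[0,\ell]$ for large $\alpha$.

In particular $c_1(\ell)=O(1/\alpha)$. In $c_2(\ell)$ we integrate by parts and use $G(0)=8$. Since $G(\phi)\lesssim\jt^{-2}$ and $\phi\to\phi_\infty$ locally uniformly, dominated convergence gives
\[
c_2(\ell)=\beta(\Lambda+o(1)),\qquad\Lambda:=\varepsilon+\gamma\zeta+\bar\gamma\omega .
\]
By \eqref{psi}, $x(\ell)=\xi+(\beta/\nu)(\Lambda+o(1))$ and $\dot x(\ell)=(\nu/2)(\Lambda+o(1))$.

\emph{Step 2: matching.} Continue the solution along the complex segment from $\ell$ to $\ell+\sigma/2$. On it $x=\xi+o(1)$ and $\ddot x=-\nu(1+o(1))$. Since $\nu=o(\beta/\nu)$, at the endpoint we have
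\[
x=\xi+(\beta/\nu)(\Lambda+o(1)),\qquad \dot x=(\nu/2)(\Lambda-\sigma+o(1)).
\]
A solution vanishing at $\alpha+\sigma$, read backwards from that time, solves \eqref{ivp} with some energy $h+\beta\tilde\varepsilon$ and with the bounded parameters $\tilde\zeta=\omega\ee^{-\ii(\alpha+\sigma)}$, $\tilde\omega=\zeta\ee^{\ii(\alpha+\sigma)}$. Let $\tilde\Lambda=\tilde\varepsilon+\gamma\tilde\zeta+\bar\gamma\tilde\omega$. The two halves fit together exactly when their positions agree and their velocities are opposite. These conditions read
\[
\Lambda-\tilde\Lambda=o(1),\qquad \Lambda+\tilde\Lambda-2\sigma=o(1).
\]
The error terms are holomorphic, so their derivatives are also $o(1)$. By the contraction principle there is a unique solution with $|\Lambda-\sigma|,|\tilde\Lambda-\sigma|\le1$. It is holomorphic in $(\sigma,\zeta,\omega)$, and $\Lambda=\sigma+o(1)$. Near the origin, uniqueness shows that $h+\beta\varepsilon=\cE(\sigma,\beta\zeta,\beta\omega)$.
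\end{proof}

\subsection{Resonances of arbitrary order}
In this subsection $v$, $g$ and $d$ denote power series in a variable $Y$, and a subscript denotes a coefficient. Put $s_j=|\lambda^j-1|$. Then
\[
0<s_j\le2\quad(1\le j<k),\qquad s_{i+j}\le s_i+s_j .
\]
The constants in the next lemma do not depend on how small the $s_j$ are. Its proof uses the Gibbs measure on partitions associated with an exponential series (see \cite[Chapter 1]{Pi}).

\begin{lemma}\label{comb}
Let $v=\sum_{j\ge1}v_jY^j$ be real, and put $g=Y\ee^v$ and $d=\sum s_jv_jY^j$. Let $l\le k$, and suppose that
\begin{equation}\label{ind}
\tfrac12g_j\le s_j^2v_j\le\tfrac32g_j\qquad\text{for }1\le j<l .
\end{equation}
Then $g_l>0$, and $0\le(d^ag^b)_l\le104^a\,416^{b-1}g_l$ for all $a\ge0$ and $b\ge1$.
\end{lemma}

\begin{proof}
We have $g_1=1$, and $g_j$ is a polynomial with positive coefficients in $v_1,\dots,v_{j-1}$. By induction, $v_j>0$ for $j<l$ and $g_j>0$ for $j\le l$. Also $g_j\le4d_j$ for $j<l$. It therefore suffices to prove
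\begin{equation}\label{dg}
(dg)_l\le104\,g_l .
\end{equation}
Indeed, \eqref{dg} then holds at all lower orders too, it implies $(g^2)_j\le416g_j$ for $j\le l$, and the two inequalities can be iterated.

Put $K_{ij}=\min\{s_i,s_j\}^2/(s_i+s_j)$. For $2\le q<l$, the identity $Yg'-g=Yv'g$, the hypothesis \eqref{ind}, and symmetrization in $i,j$ give
\[
(q-1)g_q=\sum_{i+j=q}iv_ig_j\ge\frac23\sum_{i+j=q}iv_is_j^2v_j\ge\frac q3\sum_{i+j=q}\min\{s_i,s_j\}^2v_iv_j .
\]
Using $g_q\le2s_q^2v_q$ and $s_q\le s_i+s_j$, we deduce
\begin{equation}\label{merge}
\sum_{i+j=q}K_{ij}v_iv_j\le6d_q .
\end{equation}

Choose a random partition of $l-1$, giving the partition with $n_j$ parts equal to $j$ the probability $g_l^{-1}\prod_jv_j^{n_j}/n_j!$. With the convention $g_j=0$ for $j\le0$,
\[
\mathbb E\,n_j=\frac{v_jg_{l-j}}{g_l},\qquad \mathbb E\,(n_in_j-\delta_{ij}n_j)=\frac{v_iv_jg_{l-i-j}}{g_l}.
\]
Let $S=\sum s_jn_j$, so that $\mathbb ES=(dg)_l/g_l$. By \eqref{merge} and $K_{jj}=s_j/2$,
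\[
\mathbb E\sum_{i,j}K_{ij}n_in_j\le\frac{13}2\,\mathbb ES .
\]
For $q\ge0$, let $S_q$ be the part of $S$ coming from those $j$ with $2^{-q}<s_j\le2^{1-q}$. If $i$ and $j$ both belong to this class, then $K_{ij}\ge2^{q-3}s_is_j$. By the Cauchy--Schwarz inequality,
\[
\sum_{i,j}K_{ij}n_in_j\ge\sum_{q\ge0}2^{q-3}S_q^2\ge\frac{S^2}{16}.
\]
Hence $(\mathbb ES)^2\le\mathbb ES^2\le104\,\mathbb ES$, which is \eqref{dg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
In view of Theorem \ref{crit} and \S4.2, only part (i) remains. Note that $\alpha=\pi/\vr$. By Lemma \ref{limit} we can choose $\vr_*$ such that, for $\vr\le\vr_*$, the function $\cR$ is holomorphic and bounded by $1$ on the polydisc
\[
|\sigma|\le208,\qquad|\zeta|,|\omega|\le4\cdot832/A .
\]
This choice does not involve $k$.

In \eqref{red}, set $w=0$ and $z=-(4\beta/A)Y$. The series $v(Y)=\ii\chi(z,0)$ is real by Lemma \ref{LS}. Put $g=Y\ee^v$ and
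\[
\sigma^+=-\ii\big(v(\lambda Y)-v(Y)\big),\qquad\sigma^-(Y)=\sigma^+(\lambda^{-1}Y).
\]
After multiplication by $\ii/\beta$, Eq.\ \eqref{red} becomes
\[
v(\lambda Y)-2v(Y)+v(\lambda^{-1}Y)+g+\Delta=\frac c{2\beta}\Big(-\frac{4\beta}A\Big)^kY^k+O(Y^{k+1}),
\]
where $\Delta=\ii\cR(\sigma^+,-4g/A,0)-\ii\cR(\sigma^-,0,-4g/A)$. Comparing coefficients, we find that $\Delta_1,\dots,\Delta_k$ are real and
\begin{equation}\label{rec}
s_l^2v_l=g_l+\Delta_l\quad(1\le l<k),\qquad \frac c{2\beta}\Big(-\frac{4\beta}A\Big)^k=g_k+\Delta_k .
\end{equation}

We claim that $g_l>0$ and $|\Delta_l|\le g_l/2$ for $1\le l\le k$. Suppose this holds at all orders below $l$. Then \eqref{rec} gives \eqref{ind}, so Lemma \ref{comb} applies. Below order $l$, the series $\sigma^\pm$ are majorized by $d$. Expand $\cR(\sigma,-4g/A,0)$ and $\cR(\sigma,0,-4g/A)$ in monomials $\sigma^ag^b$. By Cauchy's inequalities, the coefficients have modulus at most $208^{-a}832^{-b}$.

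By Lemma \ref{comb}, the terms with $b\ge1$ contribute to $|\Delta_l|$ at most
\[
2\sum_{a\ge0,\ b\ge1}2^{-a-b}\,\frac{g_l}{416}=\frac{g_l}{104}.
\]
The terms with $b=0$ are the same in the two expansions. They have $a\ge2$, because $\cR(\sigma,0,0)=O(\sigma^2)$. By the subadditivity of $s_j$, by \eqref{ind}, and by Lemma \ref{comb},
\[
\big|\big((\sigma^+)^a-(\sigma^-)^a\big)_l\big|\le s_l\,(d^a)_l\le a\Big(d^{a-1}\sum_js_j^2v_jY^j\Big)_l\le\frac{3a}2\,104^{a-1}g_l .
\]
So these terms contribute at most $\frac32\sum_{a\ge2}a2^{-a}g_l/104=\frac94g_l/104$. In total $|\Delta_l|\le g_l/32$, and the claim follows by induction.

Taking $l=k$ in \eqref{rec} gives $(-1)^kc>0$, that is, $(-1)^{k-1}C>0$.
\end{proof}

\subsection{A remark and an open problem}
Theorem \ref{A} has no counterpart for the elliptic solutions. Let $k=1$, let $n$ be odd, and take $e=2\beta K/A$ with $K>0$ fixed. By Lemma \ref{limit}, as $n\to\infty$ the matching condition for consecutive arcs takes the form
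\[
t_{j+1}-2t_j+t_{j-1}=K\sin t_j+o(1),
\]
where the error is small together with its derivatives. The sequence $t_j=(2j+1)n\pi$ satisfies the matching condition exactly, and it gives the continuation of $\vp_{2n,1}$. The trace of $D\cP$ along it tends to $2-K$. So for $K>4$ and large odd $n$, this solution is hyperbolic at an eccentricity of order $n^{-5/3}$.

For $k\ge3$ and $\vr>\vr_*$ we have the expansion \eqref{exp}, but not the sign of its leading coefficient. Theorem \ref{B}\,(iii) shows that the sign is not always $(-1)^{k-1}$.

\medskip\noindent{\bf Problem.} Is $C_{m,p}\ne0$ for all $(m,p)$ with $\vr<\sqrt8$? Does Theorem \ref{B}\,(i) hold with $\vr_*=1/2$?

\begin{thebibliography}{99}
\small
\bibitem{Ar} V.\,I. Arnold, Remarks on the perturbation theory for problems of Mathieu type, \emph{Russian Math. Surveys} 38 (1983), 215--233.
\bibitem{BLO} E. Belbruno, J. Llibre and M. Oll\'e, On the families of periodic orbits which bifurcate from the circular Sitnikov motions, \emph{Celest. Mech. Dyn. Astron.} 60 (1994), 99--129.
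\bibitem{CCHZ} X. Cen, X. Cheng, Z. Huang and M. Zhang, On the stability of symmetric periodic orbits of the elliptic Sitnikov problem, \emph{SIAM J. Appl. Dyn. Syst.} 19 (2020); arXiv:1905.03451.
\bibitem{CLZ} X. Cen, C. Liu and M. Zhang, A proof for a stability conjecture on symmetric periodic solutions of the elliptic Sitnikov problem, \emph{SIAM J. Appl. Dyn. Syst.} 20 (2021).
\bibitem{CG} L. Corsi and G. Gentile, Melnikov theory to all orders and Puiseux series for subharmonic solutions, \emph{J. Math. Phys.} 49 (2008).
\bibitem{Da} A.\,M. Davie, The critical function for the semistandard map, \emph{Nonlinearity} 7 (1994), 219--229.
\bibitem{GNR} J. Gal\'an, D. N\'u\~nez and A. Rivera, Quantitative stability of certain families of periodic solutions in the Sitnikov problem, \emph{SIAM J. Appl. Dyn. Syst.} 17 (2018); arXiv:1612.07254.
\bibitem{GNRR} J. Gal\'an-Vioque, D. N\'u\~nez, A. Rivera and C. Riccio, Stability and bifurcations of even periodic orbits in the Sitnikov problem, \emph{Celest. Mech. Dyn. Astron.} 130 (2018).
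\bibitem{GP} J.\,M. Greene and I.\,C. Percival, Hamiltonian maps in the complex plane, \emph{Physica D} 3 (1981), 530--548.
\bibitem{LO} J. Llibre and R. Ortega, On the families of periodic orbits of the Sitnikov problem, \emph{SIAM J. Appl. Dyn. Syst.} 7 (2008), 561--576.
\bibitem{MW} W. Magnus and S. Winkler, \emph{Hill's Equation}, Wiley, 1966.
\bibitem{M} J. Moser, \emph{Stable and Random Motions in Dynamical Systems}, Princeton Univ. Press, 1973.
\bibitem{O} R. Ortega, Symmetric periodic solutions in the Sitnikov problem, \emph{Arch. Math.} 107 (2016), 405--412.
\bibitem{Pe} T.\,Y. Petrosky, Chaos and cometary clouds in the solar system, \emph{Phys. Lett. A} 117 (1986), 328--332.
\bibitem{Pi} J. Pitman, \emph{Combinatorial Stochastic Processes}, Lecture Notes in Math. 1875, Springer, 2006.
\bibitem{SM} C.\,L. Siegel and J. Moser, \emph{Lectures on Celestial Mechanics}, Springer, 1971.
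\bibitem{W} K. Wodnar, New formulations of the Sitnikov problem, in \emph{Predictability, Stability, and Chaos in $N$-Body Dynamical Systems}, Plenum, 1991.
\bibitem{ZCC} M. Zhang, X. Cen and X. Cheng, Linearized stability and instability of nonconstant periodic solutions of Lagrangian equations, \emph{Math. Methods Appl. Sci.} 41 (2018).
\end{thebibliography}

\end{document}
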